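\documentclass{llncs}

\usepackage{amsmath,amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ZT}{\widetilde{\mathbb{Z}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\MM}{\mathcal{M}}

\title{On Surjectivity, Injectivity and Chaos\\ in Sand Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
  One-dimensional sand automata lie between cellular automata of
  dimension one, whose injectivity and surjectivity are decidable, and
  cellular automata of dimension two, for which both properties are
  undecidable. We show that the two problems fall on opposite sides:
  injectivity and reversibility of one-dimensional sand automata are
  decidable, whereas surjectivity is $\Pi_1^0$-complete.

  We also answer the question of whether a sand automaton can be
  topologically transitive. In every dimension we construct one that is
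  reversible, mixing and has dense periodic points. Combining the
  constructions shows that transitivity and chaos are undecidable.
\end{abstract}

\section{Introduction and definitions}

Sand automata were introduced by Cervelle and Formenti \cite{CF} as a
common framework for sandpile models. Each site of a lattice holds a pile
of arbitrary height, which changes according to what is visible from its
top. A sand automaton of dimension $d$ can simulate a cellular automaton
of dimension $d$, and is itself a cellular automaton on a subshift of
dimension $d+1$ \cite{CFM07,DGM}.

This intermediate position makes dimension one especially interesting.
Injectivity and surjectivity of cellular automata are decidable on the
line \cite{AP} and undecidable on the plane \cite{Kari}. Cervelle,
Formenti and Masson \cite{CFM05,CFM07} studied the relations between
these properties for sand automata, showing for instance that an
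injective one need not be surjective, and left their decidability open.
They proved ultimate periodicity undecidable by simulating counter
machines, and a form of nilpotency is also undecidable \cite{DGM}. Those
results concern long-term behavior, while injectivity and surjectivity
are properties of a single step.

A second question comes from topological dynamics. Dennunzio, Guillon and
Masson \cite{DGM} gave the configuration space a compact topology, proved
that no sand automaton is positively expansive, and asked whether a
transitive one exists (see also \cite{FY}). The usual example, the shift,
is not a sand automaton. A pile changes by a bounded amount at each step,
and it cannot measure anything on the other side of a high cliff.

This paper settles both questions. In dimension one, injectivity and
reversibility are decidable (theorem~\ref{thm:inj}) and surjectivity is
not (theorem~\ref{thm:surj}). Chaotic sand automata exist in every
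dimension, even among reversible ones (theorem~\ref{thm:chaos}), and
there is no algorithm to recognize them (corollary~\ref{cor:trans}).

\paragraph{\textbf{Basic definitions.}}
Let $\ZT=\ZZ\cup\{-\infty,+\infty\}$ with its order topology. A
\emph{configuration} is an element $x$ of the compact product space
$\ZT^{\ZZ^d}$, and $x_i$ is the height of \emph{pile} $i$. This is the
topology of \cite{DGM}. For $n\in\ZT$, let $\beta_r(n)$ be $n$ if
$|n|\leq r$, $+\infty$ if $n>r$, and $-\infty$ if $n<-r$. The
\emph{range} of radius $r$ of a finite pile $i$ is
\[R_r^i(x)=\bigl(\beta_r(x_{i+k}-x_i)\bigr)_{0<\|k\|_\infty\leq r}.\]
A \emph{sand automaton} (SA) is given by a radius $r\geq1$ and a table
$f$ assigning an integer of $[-r,r]$ to each range. Its global map $F$
leaves infinite piles unchanged and acts on finite ones by
\[F(x)_i=x_i+f\bigl(R_r^i(x)\bigr).\]
It is continuous. The composition of two SA is an SA whose table can be
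computed. Equality of two SA is decided by comparing their tables at a
common radius. An SA is \emph{reversible} if it has an inverse which is
an SA.

\paragraph{\textbf{Slopes.}}
In dimension one, the \emph{slope} at $i$ is $d_i=x_{i+1}-x_i$. It is
undefined if one of the two piles is infinite. Replacing a word of
consecutive slopes by another word of the same length and the same sum
amounts to moving the piles strictly inside it. Our automata will be
described in this way.

\paragraph{\textbf{Dynamics.}}
A map $F$ is \emph{transitive} if for all non-empty open sets $U,V$ we
have $F^t(U)\cap V\neq\emptyset$ for some $t\geq1$. It is \emph{mixing}
if this holds for all large $t$. It is \emph{chaotic} if it is transitive
and its periodic points are dense; sensitivity then follows \cite{Banks}.
By compactness, a transitive SA is surjective.

\section{Injectivity and Surjectivity}
\label{sec:dec}

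All automata in this section have dimension one. Compactness provides a
finite witness of injectivity. The proofs of this proposition and of the
lemmas are in the appendix.

\begin{proposition}
  \label{prop:left}
  An SA $F$ is injective if and only if there is an SA $H$ with
  $H\circ F=\mathrm{id}$.
\end{proposition}

The difficulty is to find a finite witness of \emph{non}-injectivity. Two
configurations with the same image may differ at infinitely many places,
and their slopes may be unbounded. Fix an SA $F$ of radius $r$. Given two
integer words of the same length, a \emph{window} is the restriction of
the pair to $2r+1$ consecutive positions. We view it as a tuple $(w_a)$
of $4r+2$ integers.

\begin{definition}
  A \emph{chain} is a pair of integer words of the same length, at least
  $2r+1$, such that in every window the two words differ somewhere and
  $F$ gives the same new height to their central piles.

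  The \emph{$B$-type} of a window is the matrix
  $(\beta_B(w_a-w_b))_{a,b}$. The window is
  \emph{$(B,\Lambda)$-separated} if each $|w_a-w_b|$ is at most $B$ or at
  least $\Lambda$.
\end{definition}

Being a chain depends only on the $2r$-types of the windows. A large
difference of heights can therefore be increased, provided that it
crosses an empty horizontal band. This yields a pumping lemma.

\begin{lemma}
  \label{lem:pump}
  The following are equivalent.
  \begin{enumerate}
  \item There are arbitrarily long chains.
  \item For some $B\geq2r$ there is a chain, with at least two windows
    and $T$ entries in total, whose first and last windows have the same
    $B$-type and are $\bigl(B,(T+1)(B+1)\bigr)$-separated.
  \end{enumerate}
\end{lemma}

We can now run two searches in parallel, as in Wang's argument for
periodic tilings \cite{Wang}.

\begin{theorem}
  \label{thm:inj}
  Injectivity, bijectivity and reversibility of one-dimensional sand
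  automata are decidable.
\end{theorem}

\begin{proof}
  We claim that $F$ is not injective if and only if
  \begin{itemize}
  \item[(a)] two distinct configurations, both zero outside a finite set,
    have the same image, or
  \item[(b)] there are arbitrarily long chains.
  \end{itemize}
  Clearly (a) is sufficient. Near the middle of a long chain, the two
  words differ at a position around which their images agree on a long
  interval. So (b) rules out a left inverse of any radius, and it is
  sufficient by proposition~\ref{prop:left}.

  Conversely, let $F(x)=F(y)$ and $x_i\neq y_i$. Suppose first that on
  each side of $i$ there are $2r+1$ consecutive positions where $x$ and
  $y$ agree. Replace $y$ by $x$ beyond these two intervals. At each
  position, the new configuration has the same neighborhood of radius $r$
  as $x$ or as $y$, so its image is still $F(x)$. Setting both
  configurations to zero far from their differences gives (a).

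  Otherwise there is a half-line on which every window contains a
  difference. Take a long finite part of it. The configurations $x$ and
  $y$ have the same infinite piles; replace $\pm\infty$ by $\pm C$ in
  both, for a very large integer $C$. The ranges of the finite piles do
  not change, and each replaced pile has the same range in the two words.
  We obtain a chain, so (b) holds. This proves the claim.

  Condition (a) is recursively enumerable, and so is (b) by
  lemma~\ref{lem:pump}. Injectivity is recursively enumerable by
  proposition~\ref{prop:left}, hence it is decidable. When $F$ is
  injective we can find a left inverse $H$. Then $F$ is bijective if and
  only if $F\circ H=\mathrm{id}$, in which case it is reversible.\qed
\end{proof}

Surjectivity behaves differently.

\begin{theorem}
  \label{thm:surj}
  Surjectivity of one-dimensional sand automata is $\Pi_1^0$-complete. In
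  particular it is undecidable.
\end{theorem}

We use Kari's device of adding bits along paths \cite{Kari}, which
destroys surjectivity exactly when a path closes up. Our paths run back
and forth over one interval, at heights that represent counters. Two
passes at very different heights cannot inspect each other, so the main
point is to make them follow the same sequence of instructions.

\subsubsection{Machines.}
A two-counter machine $\MM$ has transitions numbered $1,\ldots,k$. A
transition $e$ has a source state and a target state. For each counter
$j\in\{1,2\}$ it also has a test (``zero'' or ``positive'') and an
increment $\delta_j(e)\in\{-1,0,1\}$. We say that $e'$ \emph{follows} $e$
if the source of $e'$ is the target of $e$. There are two distinguished
transitions $e_{\rm in}\neq e_{\rm out}$, all of whose tests are
``zero''. The first follows no transition, and no transition follows the
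second.

An \emph{accepting run} is a sequence $e_0=e_{\rm in},\ldots,e_n=e_{\rm
  out}$, each term following the previous one, together with values
$c_j(t)$ that pass the tests of $e_t$ and satisfy
$c_j(t+1)=c_j(t)+\delta_j(e_t)$ for $t<n$. The existence of an accepting
run is $\Sigma_1^0$-complete \cite{Minsky}. For uniformity we add
counters $0$ and $3$, whose tests are always ``zero'' and whose
increments are always $0$. Put $L=20+k$.

\subsubsection{Cells.}
A \emph{cell} of \emph{type} $j\in\{0,1,2,3\}$ at position $p$ is an
occurrence
\[(d_p,d_{p+1},d_{p+2},d_{p+3})=(10,\ 20+b,\ 30-b,\ 40+j),\qquad
b\in\{0,1\}.\]
Its \emph{bit} is $b$, its \emph{height} is $x_p$, and its \emph{base} is
the position $p-5j$. Changing the bit moves pile $p+2$ by one unit.

The four slopes of a cell lie in four disjoint sets of values. Hence
distinct cells share no slope, and changing bits does not affect the
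positions, types or heights of cells. Let $N(x)$ be obtained from $x$ by
setting all bits to $0$. Then $N$ is an SA, and the fiber of $N$ through
$x$ consists of all assignments of bits to the cells of $x$.

\subsubsection{The local rule.}
Let $z=N(x)$. A cell of type $j$, base $a$ and height $h$ \emph{reads}
the transition $e$ if
\[\{\,i\in\{1,\ldots,k\} : z_{a-i}>h\,\}=\{e\}.\]
For a fixed base these sets are nested as $h$ varies. Therefore
\begin{equation}
  \label{eq:same}
  \text{two cells with the same base cannot read different transitions.}
\end{equation}
The cell is \emph{valid} if it reads a transition $e$ and $h-z_a$ passes
the test of $e$ for counter $j$. Consider two valid cells of type $j$,
with bases $a$ and $a+L$ and heights $h$ and $h'$, reading $e$ and $e'$.
They are \emph{linked} if $e'$ follows $e$ and $h'=h+\delta_j(e)$.

The \emph{successor} $s(v)$ of a valid cell $v$ of type $j$ is the
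following cell, when it exists.
\begin{itemize}
\item If $j$ is even and $v$ reads $e_{\rm out}$, or if $j$ is odd and
  $v$ reads $e_{\rm in}$, it is the valid cell of type $j+1 \bmod 4$ with
  the same base.
\item Otherwise it is the cell linked to $v$, on the right if $j$ is even
  and on the left if $j$ is odd.
\end{itemize}
The map $G_\MM$ adds the bit of $s(v)$, modulo $2$, to the bit of each
cell $v$ that has a successor. It changes nothing else.

The heights of $v$ and $s(v)$ differ by at most one. (In the first case
they are equal, by \eqref{eq:same} and the zero tests.) So all the
conditions involved compare piles at bounded distance from $v$ with
heights at bounded distance from that of $v$. Thus $G_\MM$ is an SA,
computable from $\MM$.

\begin{lemma}
  \label{lem:cycle}
  The successor map has a cycle in some configuration if and only if
  $\MM$ has an accepting run.
\end{lemma}

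\subsubsection{Proof of theorem~\ref{thm:surj}.}
The map $G_\MM$ preserves each fiber of $N$, and $s$ depends only on the
fiber. If $s$ has a cycle, the bits on that cycle have even sum in every
image, so $G_\MM$ is not surjective.

Suppose that there is never a cycle. To find a preimage we must solve one
equation for each cell $v$, prescribing $b_v+b_{s(v)}$, or $b_v$ if $v$
has no successor. Any finite set of these equations can be solved by
treating $s(v)$ before $v$. By compactness they have a common solution.
With lemma~\ref{lem:cycle}, this shows that $G_\MM$ is surjective if and
only if $\MM$ has no accepting run.

For the upper bound, the image of an SA of radius $r$ is closed. So the
SA is surjective if and only if, for every $n$, its image realizes every
possible value of $(\beta_n(y_i))_{|i|\leq n}$. For $y=F(x)$ this tuple
is determined by $(\beta_{n+2r}(x_i))_{|i|\leq n+r}$, so the condition is
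decidable for each $n$.\qed

\section{A Reversible Chaotic Sand Automaton}
\label{sec:chaos}

\begin{theorem}
  \label{thm:chaos}
  In every dimension there is a reversible sand automaton which is mixing
  and has dense periodic points.
\end{theorem}

We build the automaton $F$ in dimension one. Certain zigzag landscapes
carry signals in both directions, in the manner of the conveyor belts
used for cellular automata (see e.g.\ \cite{GS}). A signal reaching the
left end of a zigzag can raise or lower that end, or extend the zigzag by
one pile. In this way a zigzag coming from the right can climb any finite
cliff and absorb any finite pattern. Run backwards, the same process
produces any finite pattern.

\subsubsection{Signals.}
For $1\leq j\leq5$ put $\gamma_j=2j-1$, $j^-=100j$ and
$j^+=100j+\gamma_j$. The \emph{signals} are $0$ and the ten numbers
$j^\pm$. For a signal $m$ and $\eps=\pm1$, the integer
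\[[m]_\eps=1000\,\eps+m\]
is the \emph{active} slope of \emph{sign} $\eps$ that carries $m$. All
other slopes, including undefined ones, are \emph{inert}. Two distinct
active values differ by at least $91$, except for the pairs
$[j^-]_\eps$, $[j^+]_\eps$, which differ by $\gamma_j$.

\subsubsection{The local rule.}
We define six maps by the marker method \cite{Hedlund,BLR}. Each one
exchanges the two sides of its rules, simultaneously at all their
occurrences in the sequence of slopes. There are two \emph{swaps}, one
for each sign:
\[T_\eps:\quad ([m]_\eps,\,[m']_{-\eps})\ \longleftrightarrow\
([m']_\eps,\,[m]_{-\eps}).\]
There are four \emph{gates}, each of which applies to both signs:
\[
\begin{array}{rrcll}
  S: & (\ell,\,[j^+]_\eps) & \longleftrightarrow &
  (\ell+\gamma_j,\,[j^-]_\eps) & \quad j\in\{1,2\},\\[3pt]
  A: & \quad(\ell,\,[0]_{-\eps}-5,\,[3^+]_\eps) & \longleftrightarrow &
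  (\ell,\,[0]_{-\eps},\,[3^-]_\eps), & \\[3pt]
  K_j: & (q,\,0,\,[j^+]_\eps) & \longleftrightarrow &
  (q+\gamma_j,\,0,\,[j^-]_\eps) & \quad j\in\{4,5\}.
\end{array}
\]
In $S$, both $\ell$ and $\ell+\gamma_j$ must be inert. If $\ell$ is
undefined it stays so, and the middle pile still moves by $\gamma_j$. In
$A$, the slope $\ell$ must be inert. In $K_j$, the slope $q$ is any
active slope that does not carry $j^\pm$, so that $q+\gamma_j$ is inert.

\begin{lemma}
  \label{lem:invol}
  Each of these six maps is an SA and an involution.
\end{lemma}

Our automaton is the reversible SA
\[F=\Gamma\circ T_-\circ T_+,\qquad\text{where }\
\Gamma=K_5\circ K_4\circ A\circ S.\]

\subsubsection{Control from the right.}
Fix $n\geq0$ and put $P=n+3$. We consider configurations in which all
piles at negative positions are $-\infty$, and each slope $d_i$ with
$i>n$ is active of sign $(-1)^i$. The \emph{state} of such a
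configuration is the integer tuple $(x_0,d_0,\ldots,d_P)$.

Every rule of a gate has an inert slope one or two places before its last
slope. Hence, as long as the configuration keeps the above form, no gate
changes a slope beyond $P$. There the swaps simply move the signals at
positions of one parity to the left and the others to the right, by two
places at each step. Once per step, the signal at $P$ is exchanged with
the signal at $P+1$. We call the former the \emph{output} and the latter
the \emph{input}.

The successive inputs are the initial signals at $P+1,P+3,\ldots$ or at
$P+2,P+4,\ldots$, according to the parity of $P$. They can thus be chosen
freely, and they determine the evolution of the state. Reversing time
exchanges inputs and outputs. All this applies equally to
\[F'=\Gamma^{-1}\circ T_+\circ T_-=\Gamma^{-1}\circ F^{-1}\circ\Gamma.\]

\begin{definition}
  A state is \emph{quiet} with \emph{frontier} $p\in\{0,\ldots,n+1\}$ if
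  $d_{p-1}$ is inert and $d_i=[0]_{(-1)^i}$ for $p\leq i\leq P$. The
  \emph{standard state} is the quiet state with $p=0$ and $x_0=0$.
\end{definition}

The gates send quiet states to quiet states. The standard state is fixed
by the gates, and also by $F$ when the input is $0$.

\begin{lemma}
  \label{lem:control}
  Under $F$, and also under $F'$, every quiet state can be driven to the
  standard state by a finite sequence of inputs. Throughout, the slopes
  $d_{n+1},\ldots,d_P$ remain active and keep their signs.
\end{lemma}

\subsubsection{Proof of theorem~\ref{thm:chaos}.}
Every non-empty open set contains a cylinder that prescribes integer
heights on a finite interval. Since $F$ commutes with the shift, it is
enough to consider cylinders on $[0,n]$.

Let two such cylinders be given. Extend them to quiet states $u$ and $v$
with frontier $n+1$, by taking $d_n=0$. By lemma~\ref{lem:control}, $F$
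can drive $u$ to the standard state in some number $t_1$ of steps.
Likewise $F'$ can drive $\Gamma^{-1}(v)$ to the standard state in $t_2$
steps. Read this second evolution backwards, using its outputs as inputs.
It shows that $F$ can drive the standard state to $v$ in $t_2$ steps.
Between the two we may insert any number of inputs $0$. So for every
$t\geq t_1+t_2$, some configuration of the first cylinder is sent by
$F^t$ into the second. Thus $F$ is mixing.

Now extend a word of integer heights on $[0,n]$ by $-\infty$ on both
sides. Whenever one of the six maps moves a pile, that pile ends within
distance $1509$ of its right neighbor. In particular pile $n$ never
moves. By induction from right to left, every finite pile stays bounded
along the orbit. The orbit is therefore finite, and it is periodic
because $F$ is injective. So periodic points are dense.

In dimension $d$, apply $F$ separately on each line parallel to the first
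axis. This defines a reversible SA. A cylinder constrains only finitely
many lines, and the others can be filled with $-\infty$. Both mixing and
the density of periodic points follow.\qed

\medskip
The two constructions can be superposed.

\begin{corollary}
  \label{cor:trans}
  If $\MM$ has no accepting run, then $G_\MM\circ F$ is mixing and has
  dense periodic points. Otherwise it is not surjective. Hence
  transitivity, mixing and chaos are undecidable for one-dimensional sand
  automata.
\end{corollary}

\section{Perspectives}

The proof of lemma~\ref{lem:pump} uses compactness and gives no explicit
bound on the size of the chain. It would be interesting to know the
complexity of injectivity, and how fast the radius of the inverse of a
reversible sand automaton can grow.

Infinite piles are used in proposition~\ref{prop:left}, so our algorithm
does not decide injectivity of the restriction to $\ZZ^\ZZ$. Finally,
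transitivity is a $\Pi_2^0$ property and corollary~\ref{cor:trans} shows
it to be $\Pi_1^0$-hard. We do not know its exact degree.

\begin{thebibliography}{99}

\bibitem{AP} S.~Amoroso and Y.~N. Patt. Decision procedures for
  surjectivity and injectivity of parallel maps for tessellation
  structures. \emph{J. Comput. System Sci.} 6, 1972.

\bibitem{Banks} J.~Banks, J.~Brooks, G.~Cairns, G.~Davis and P.~Stacey.
  On Devaney's definition of chaos. \emph{Amer. Math. Monthly} 99, 1992.

\bibitem{BLR} M.~Boyle, D.~Lind and D.~Rudolph. The automorphism group of
  a shift of finite type. \emph{Trans. Amer. Math. Soc.} 306, 1988.

\bibitem{CF} J.~Cervelle and E.~Formenti. On sand automata. In
  \emph{STACS 2003}, pages 642--653.

\bibitem{CFM05} J.~Cervelle, E.~Formenti and B.~Masson. Basic properties
  for sand automata. In \emph{MFCS 2005}, pages 192--211.
  arXiv:cs/0411007.

\bibitem{CFM07} J.~Cervelle, E.~Formenti and B.~Masson. From sandpiles to
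  sand automata. \emph{Theoret. Comput. Sci.} 381:1--28, 2007.

\bibitem{DGM} A.~Dennunzio, P.~Guillon and B.~Masson. Sand automata as
  cellular automata. \emph{Theoret. Comput. Sci.} 410, 2009. See also
  \emph{A compact topology for sand automata}, arXiv:0803.0055.

\bibitem{FY} N.~Faulkner and R.~Yassawi. A family of sand automata.
  arXiv:1205.3960.

\bibitem{GS} P.~Guillon and V.~Salo. Distortion in one-head machines and
  cellular automata. In \emph{AUTOMATA 2017}.

\bibitem{Hedlund} G.~A. Hedlund. Endomorphisms and automorphisms of the
  shift dynamical system. \emph{Math. Systems Theory} 3, 1969.

\bibitem{Kari} J.~Kari. Reversibility and surjectivity problems of
  cellular automata. \emph{J. Comput. System Sci.} 48, 1994.

\bibitem{Minsky} M.~Minsky. \emph{Computation: Finite and Infinite
    Machines}. Prentice-Hall, 1967.

\bibitem{Wang} H.~Wang. Proving theorems by pattern recognition II.
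  \emph{Bell System Tech. J.} 40, 1961.

\end{thebibliography}

\appendix

\section{Proofs from section~\ref{sec:dec}}

\begin{proof}[Proposition~\ref{prop:left}]
  A left inverse implies injectivity. Conversely, let $F$ be injective of
  radius $r$. We claim that for some $R\geq r$, the range $R^0_R(F(x))$
  determines $x_0-F(x)_0$ whenever $x_0$ is finite.

  If not, for each $R$ there are configurations $x^R$ and $y^R$ whose
  images have the same range of radius $R$ at $0$, but for which this
  quantity differs. Adding a constant to each configuration, we may
  assume $F(x^R)_0=F(y^R)_0=0$. Then $x^R_0$ and $y^R_0$ are distinct
  integers of $[-r,r]$. A limit point $(x,y)$ of these pairs satisfies
  $x_0\neq y_0$ and $F(x)=F(y)$, a contradiction.

  The claim defines the table of $H$ on the ranges that occur in images
  of $F$. We give it the value $0$ on the others.\qed
\end{proof}

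\begin{proof}[Lemma~\ref{lem:pump}]
  $(1)\Rightarrow(2)$. Associate to each window its matrix of differences
  $(w_a-w_b)_{a,b}$, an element of the compact space
  $K=\ZT^{(4r+2)^2}$. A chain then gives a word over $K$. Let
  $\Omega\subseteq K^\ZZ$ consist of the sequences all of whose finite
  factors are limits of such words. This set is closed and
  shift-invariant, and it is non-empty by (1) and compactness.

  Take $\omega$ in a minimal closed invariant subset of $\Omega$. After a
  shift, we may assume that $\omega_0$ has the fewest infinite entries
  among all the $\omega_t$. Let $B\geq2r$ bound the absolute values of
  its finite entries. The matrices with the same image as $\omega_0$
  under $\beta_B$ form an open set. Points of a minimal system are
  recurrent, so some $\omega_n$ with $n\geq1$ lies in that set. It agrees
  with $\omega_0$ wherever $\omega_0$ is finite, and has the same signs
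  elsewhere. It has at least as many infinite entries as $\omega_0$, so
  $\omega_n=\omega_0$.

  A chain with $n+1$ windows has $T=2(n+2r+1)$ entries. Any such chain
  whose word is close enough to $\omega_0\cdots\omega_n$ satisfies (2).

  \medskip
  $(2)\Rightarrow(1)$. A \emph{gap} of a chain is a set of $B$
  consecutive integers none of which is an entry of the chain. To
  \emph{stretch} a gap is to add the same positive integer to all entries
  above it. Entries on opposite sides of a gap differ by more than $B$.
  So stretching preserves the $B$-type of each window and decreases no
  distance. In particular, it turns a chain into a chain. We also use the
  following instance of the pigeonhole principle.
  \begin{quote}
    $(*)$ In a chain with at most $T'$ entries, there is a gap between
    any two entries at distance at least $(T'+1)(B+1)$.
  \end{quote}

  Fix $m\geq1$ and put $\Lambda=(mT+1)(B+1)$. Let $\tau$ be the $B$-type
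  given by (2). Call a chain \emph{spread} if its first and last windows
  have type $\tau$ and are $(B,\Lambda)$-separated. By $(*)$ with $T'=T$,
  the chain of (2) can be stretched into a spread chain. Further
  stretching keeps it spread.

  Let $C$ and $C'$ be spread chains with at most $mT$ entries each. Let
  $W$ be the last window of $C$ and $W'$ the first window of $C'$. They
  have the same $B$-type, so their entries are ordered in the same way.
  List these entries in increasing order. The distances between
  corresponding consecutive entries are either equal and at most $B$, or
  both at least $\Lambda$. In the second case, $(*)$ lets us stretch the
  chain with the smaller distance until the two are equal. This changes
  no other distance between consecutive entries of that window.

  After finitely many such operations and a vertical translation, we have
  $W=W'$. Glue $C$ and $C'$ along this window. Each window of the result
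  is a window of $C$ or of $C'$, so the result is a spread chain. We can
  thus glue $m$ copies of the spread chain obtained above, which gives a
  chain with at least $m+1$ windows.\qed
\end{proof}

\begin{proof}[Lemma~\ref{lem:cycle}]
  Suppose that $\MM$ has an accepting run, and let $C$ bound its counter
  values. For $0\leq t\leq n$ and $0\leq j\leq3$, put at position $tL+5j$
  a cell of type $j$ and height $c_j(t)$. Among the piles $tL-i$ with
  $1\leq i\leq k$, give height $C+2$ to the one with $i=e_t$, and height
  $-1$ to the others. Set all remaining piles to $0$. The map $N$ lowers
  a pile by at most one, so the four cells of base $tL$ are valid and
  read $e_t$. The successor map traverses the cells of type $0$ from left
  to right, those of type $1$ from right to left, and so on. After type
  $3$ it closes a cycle.

  Conversely, consider a cycle. Along cells of one type the base is
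  strictly monotone, so the cycle goes through the four types in cyclic
  order. Take a maximal stretch of type $0$. Its cells have bases
  $a,a+L,\ldots,a+nL$ and read transitions $e_0,\ldots,e_n$, each
  following the previous one. By the definition of $s$ and
  \eqref{eq:same}, we have $e_0=e_{\rm in}$ and $e_n=e_{\rm out}$.
  Neither of these transitions can occur elsewhere in the sequence. Since
  $\delta_0=0$, all the cells of the stretch have the same height
  $h=z_{a+tL}$.

  The next stretch has type $1$. It starts at base $a+nL$ and moves left.
  By \eqref{eq:same} it reads $e_n,e_{n-1},\ldots$, so it ends exactly at
  base $a$. For the same reason, the following stretch of type $2$ runs
  from base $a$ to base $a+nL$. For $j=1,2$, write the height of the cell
  of type $j$ and base $a+tL$ as $h+c_j(t)$. The values $c_j(t)$ pass the
  tests of $e_t$ because the cells are valid. They have the required
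  increments because the cells are linked. This is an accepting run.\qed
\end{proof}

\section{Proofs from section~\ref{sec:chaos}}

\begin{proof}[Lemma~\ref{lem:invol}]
  Fix one of the six maps, and call \emph{trigger} any value that occurs
  as the last slope on some side of one of its rules. For $T_\eps$ the
  triggers are the active slopes of sign $-\eps$. For a gate they are the
  slopes carrying $j^\pm$, for the indices $j$ of that gate. By
  inspection, a trigger never occurs in a rule except in last position.
  Moreover, at most one side of one rule can end at a given position,
  apart from the trivial case $m=m'$ of a swap.

  It follows that occurrences are disjoint and that the set of positions
  holding a trigger is preserved. Consider an interval, of the length of
  the rules, that ends at a trigger and meets an occurrence ending
  elsewhere. That occurrence cannot end further right, since it would
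  contain a trigger before its last position. So the interval contains a
  second trigger, and it is not an occurrence either before or after the
  map is applied. The set of positions of occurrences is thus preserved,
  and the map is an involution.

  Each rule preserves the sum of the slopes it changes, so it moves one
  or two interior piles by a bounded amount. All slopes in the rules are
  bounded, except $\ell$. The conditions on $\ell$ hold as soon as it is
  large in absolute value or undefined. Hence a moving pile can recognize
  the occurrence from a range of bounded radius.\qed
\end{proof}

\begin{proof}[Lemma~\ref{lem:control}]
  A step of $F$ or $F'$ consists of the two swaps followed by the four
  gates, which we call the \emph{gate phase}. The argument does not
  depend on the order of the swaps or on the order of the gates.

  Consider a quiet state with frontier $p$, and let $\eps=(-1)^p$. To
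  \emph{send} a signal $m\neq3^-$ is to use the inputs $m,0,0,\ldots$
  until the state is quiet again. The signal travels left to position
  $p$, stays there for exactly one gate phase, and travels back to be
  output. A signal other than $3^-$ can only complete a rule of a gate if
  the preceding slope is inert. So it has no effect on the way in or out.

  Two observations isolate the frontier from what happens on its left.
  They hold as long as $d_{p-1}$ is inert, and follow from the form of
  the rules. First, $d_{p-1}$ can only be changed by a gate occurrence
  ending at $p$. Second, $d_{p-2}$ can only pass from active to inert, or
  conversely, through an occurrence of $K_4$ or $K_5$ ending at $p$.

  Assume $p\geq1$. We move the frontier to $p-1$ with three operations.

  \emph{Adjusting $d_{p-1}$.} By sending $1^\pm$ or $2^\pm$ we can add
  $\pm1$ or $\pm3$ to $d_{p-1}$, provided that the result is inert. These
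  moves connect all inert integers. Indeed, no two active values differ
  by $2$, so a maximal interval of active integers is $\{a\}$ or
  $\{a,a+1\}$. The integers $a-1$ and $a+2$ are inert and differ by $3$,
  and $a+1$, if inert, is adjacent to $a+2$. So $d_{p-1}$ can be given
  any inert integer value.

  \emph{Making $d_{p-2}$ inert.} If $d_{p-2}$ is active, first set
  $d_{p-1}=0$. We then send $4^+$ or $5^+$. The evolution to the left of
  $p$ does not depend on this choice until the gate phase in which the
  signal is at $p$. Look at the signal carried by $d_{p-2}$ at the start
  of that phase. Choose $5^+$ if it is $4^\pm$, and $4^+$ otherwise.
  During the phase, a gate occurrence ending at $p-2$ can only exchange
  $j^+$ and $j^-$. So the chosen gate $K_4$ or $K_5$ does apply at $p$.
  It makes $d_{p-2}$ inert, and the signal leaves as $4^-$ or $5^-$.

  \emph{Advancing.} Set $d_{p-1}=[0]_{-\eps}-5$ and send $3^+$. The gate
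  $A$ turns $d_{p-1}$ into $[0]_{-\eps}$ and leaves the signal $3^-$ at
  $p$. As $d_{p-2}$ is inert, this signal can complete a rule of a gate
  only when it is at $p$. We check that it is never there in a later gate
  phase. If $T_\eps$ is the first swap, the next step takes the signal to
  $p+2$, and it continues to the right. If $T_{-\eps}$ is the first swap,
  the next step takes it to $p-1$. The step after that takes it to $p+1$,
  and it continues to the right. Once it has been output, the state is
  quiet with frontier $p-1$.

  By induction we reach frontier $0$. Now $d_{-1}$ is undefined, so
  sending $1^\pm$ changes $x_0$ by $\pm1$. We use this to bring $x_0$ to
  $0$. At no time does a slope at or beyond the frontier become inert or
  change sign.\qed
\end{proof}

\begin{proof}[Corollary~\ref{cor:trans}]
  If $\MM$ has an accepting run, then $G_\MM$ is not surjective, and
  neither is $G_\MM\circ F$. Suppose that there is no accepting run. Then
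  $G_\MM$ permutes every fiber of $N$ that has finitely many cells, since
  it maps this finite set onto itself.

  All slopes of a cell are inert. So, in the configurations used for
  mixing, every cell lies between pile $0$ and the frontier. The action
  of $G_\MM$ depends only on the cells and on piles to their left. Thus
  $G_\MM$ induces a permutation of the states. Both this permutation and
  its inverse ignore the slopes from the frontier on, and fix the
  standard state. They change only inert slopes that are followed by an
  inert slope, and leave them inert.

  Either of them can therefore be added to the gate phase without
  affecting the two observations or the three operations in the proof of
  lemma~\ref{lem:control}. The proof of mixing then applies with
  $G_\MM\circ\Gamma$ in place of $\Gamma$, inverses being taken on
  states.

  Finally, a pile moved by $G_\MM$ ends within distance $30$ of its right
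  neighbor. Moreover $G_\MM\circ F$ is injective on the configurations
  that are $-\infty$ outside $[0,n]$. So the proof that periodic points
  are dense applies as well.\qed
\end{proof}

\end{document}
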